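\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\FLe}{\mathrm{FL}_{\mathrm{e}}}
\newcommand{\HFLe}{\mathrm{HFL}_{\mathrm{e}}}
\newcommand{\UL}{\mathrm{UL}}
\newcommand{\imp}{\rightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\qo}{\preccurlyeq}
\newcommand{\lo}[1]{(#1)_{\land 1}}
\newcommand{\cl}{\mathrm{cl}}

\title{Decidability in Hypersequent Substructural Logics\\ without Infinite Antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every analytic hypersequent extension of the commutative Full Lambek logic $\FLe$ that has weakening or contraction is decidable, and the known proofs rest on well-quasi-orderings. We show that well-foundedness is not needed. If the rules exclude infinite antichains among the products of finitely many formulas, then provability and deducibility are decidable. Besides the weakening, contraction and knotted cases, this covers every analytic extension of uninorm logic, of semiconic $\FLe$, and of the logics whose algebras have bounded width, with or without involutive negation. The main ingredient is a counterpart of Dickson's lemma: a translation-invariant preorder on $\nn^n$ has no infinite antichain if and only if each of its downsets is a Boolean combination of real half-spaces and congruence classes. We then show that countermodels of this shape can be found effectively.
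\end{abstract}

\section{Introduction}

A substructural logic keeps track of how often each hypothesis is used. The basic commutative system is $\FLe$, also known as intuitionistic multiplicative additive linear logic. Other systems arise by adding axioms, such as weakening $p\imp 1$ or contraction $p\imp p\cdot p$. For a large class of axioms, Ciabattoni, Galatos and Terui~\cite{CGT08,CGT17} compute a cut-free hypersequent calculus by adding \emph{analytic structural rules} to a calculus for $\FLe$.

Such a calculus has the subformula property, but this does not give a decision procedure. A proof contains few distinct formulas, yet their multiplicities are unbounded and can serve as counters. Deducibility from assumptions is undecidable already in $\FLe$~\cite{LMSS92}, and many analytic rules make provability undecidable too~\cite{GStJ22}.

Some base logics are immune to this, in that \emph{all} their analytic extensions are decidable. Ramanayake~\cite{Ram20} proved it for $\FLe$ with contraction, and Balasubramanian, Lang and Ramanayake~\cite{BLR21} for $\FLe$ with weakening. In both cases the structural rule well-quasi-orders the multisets of subformulas, so that proof search terminates. The latter paper ends by asking what happens when neither rule is available. It names uninorm logic $\UL$, the logic of commutative residuated chains~\cite{MM07}, as a test case.

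The following example shows the difficulty. Give the atoms $p$ and $q$ the weights $1$ and $-\sqrt2$, and compare products by total weight. This order is linear and respects multiplication, so it occurs in a model of $\UL$. It has infinite descending and infinite ascending chains. The products $p^aq^b$ that entail the unit correspond to
\[
\{(a,b)\in\nn^2 : a\le \sqrt2\, b\}.
\]
This set is not upward or downward closed in $\nn^2$, and it is not even semilinear. However, it does have a finite description, and one half of the definition of a well-quasi-ordering survives: there is no infinite antichain.

\textbf{In this work} we prove that this half suffices. Call a finite set $R$ of analytic rules \emph{narrow} if, in every algebra that satisfies $R$, no finitely generated submonoid contains an infinite antichain. The main result (Theorem~\ref{thm-main}) is that \emph{provability and deducibility are decidable for every narrow set of rules}. Narrowness is preserved when rules are added. Consequently (Corollary~\ref{cor-axioms}), every analytic extension of $\FLe$ that proves one of the following axioms is decidable. Here $\lo{A}$ abbreviates $A\land1$.
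\begin{center}
\begin{tabular}{lll}
(a) & $p^a\imp p^b$ \quad ($a\ge1$, $a\ne b$) & knotted axioms\\
(b) & $\lo{p\imp q}\lor\lo{q\imp p}$ & prelinearity\\
(c) & $\lo{p^m}\lor\lo{p^m\imp 1}$ \quad ($m\geq1$) & $m$-th powers are comparable with $1$\\
(d) & $\bigvee_{0\le i\ne j\le k}\lo{p_i\imp p_j}$ \quad ($k\geq 1$) & width at most $k$
\end{tabular}
\end{center}
Case (a) contains weakening and contraction and was known. Cases (b)--(d) are logics in which neither rule, nor any knotted variant of them, is available.\footnote{Axiom (d) bounds antichains in the algebra. It is stronger than the axiom called $Bwk$ in~\cite{BLR21}, which is not covered.}

Related work: the decidability theorems of~\cite{Ram20,BLR21} were extended to knotted axioms by Galatos, Greati, Ramanayake and St.~John~\cite{GGRS25}; see also van Alten~\cite{vA05}. Balasubramanian, Greati and Ramanayake~\cite{BGR26} lowered the upper bounds of~\cite{BLR21} to Ackermannian. All of these arguments use well-quasi-orderings. The closest result that goes beyond that setting is due to Draisma, Metcalfe and Santschi~\cite{DMS26}. They analyse the space of preorders on a commutative monoid and prove that the universal theory of totally ordered commutative monoids is decidable. That theory has no implication and no additional rules. Corollary~\ref{cor-monoids} extends their decidability theorem to, among others, partial orders of bounded width.

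Three aspects of the result deserve further comment.

\subsubsection*{Well-quasi-orderings}
Dickson's lemma says that downsets of the product order on $\nn^n$ have finite descriptions. Theorem~\ref{thm-structure} identifies what remains true without well-foundedness: a translation-invariant preorder has no infinite antichain exactly when all its downsets are \emph{polyhedral}, that is, definable by congruences and finitely many real linear inequalities. For total orders on $\zz^n$, descriptions by real linear forms are classical~\cite{Rob85}. Here the preorder need not be total or cancellative.

\subsubsection*{Countermodels}
We enumerate derivations and finitely described countermodels in parallel, as Leroux~\cite{Ler10} does with runs and semilinear invariants of vector addition systems. Our countermodels involve real numbers, so they cannot be enumerated as they stand. Section~\ref{sec-search} replaces these numbers by algebraic ones. The tool is Lenstra's slicing of a lattice-free convex set along a flat direction~\cite{Len83}, which has been used for semialgebraic sets by Khachiyan and Porkolab~\cite{KP00}. The resulting algorithm comes with no complexity bound.

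\subsubsection*{Fuzzy logics}
By case (b), prelinearity does for decidability what weakening and contraction do. The conclusion holds for $\UL$ together with all its analytic extensions, and for their involutive versions. Case (c) shows that much less than linearity is needed. For $m=1$ it gives the \emph{semiconic} logics, whose subdirectly irreducible algebras have every element comparable with the unit (see~\cite{HR09} for the idempotent case). These include all logics with weakening and all prelinear logics, and their algebras need not be distributive.

\section{Preliminaries}

Formulas are built from variables and the constants $1,0,\top,\bot$ using $\land,\lor,\cdot,\imp$. We write $\lnot A$ for $A\imp0$ and $A^m$ for the $m$-fold product, with $A^0=1$.

\subsection{Hypersequent calculi}

A \emph{sequent} $X\Ra\Pi$ consists of a finite multiset $X$ of formulas and a succedent $\Pi$ that is a formula or empty. A \emph{hypersequent} is a finite multiset of sequents, called its components and separated by bars. The calculus $\HFLe$~\cite[Fig.~1]{BLR21} has the sequent rules of $\FLe$, each with a side hypersequent $H$. It also has the rules (EW), which adds a component, and (EC), which merges two equal components.

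We need only the following features of an \emph{analytic structural rule}. Its conclusion has the form
\[
H\mid L_1\Ra\Pi_1\mid\dots\mid L_k\Ra\Pi_k ,
\]
where each $L_i$ is a list of multiset-variables and each $\Pi_i$ is a succedent-variable or empty. No variable occurs twice in the conclusion. Each premise has the form $H\mid M\Ra\Pi$, where $M$ is a list of multiset-variables from the conclusion and $\Pi$ is empty or one of the $\Pi_i$.

Throughout, $R$ is a finite set of analytic structural rules. We write $\Gamma\vdash_R h$ if the hypersequent $h$ is derivable in $\HFLe+R$ with cut from the sequents $\Ra G$, $G\in\Gamma$. \emph{Deducibility} is the problem of deciding $\Gamma\vdash_R h$ for finite $\Gamma$. \emph{Provability} is the case $\Gamma=\emptyset$.

The following result connects rules with axioms. It concerns the acyclic formulas at level $\mathcal P_3'$ of the substructural hierarchy. This class contains axioms (b)--(d), and (a) in the equivalent form $\lo{p^a\imp p^b}$.

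\begin{theorem}[\cite{CGT08,CGT17}]\label{thm-CGT}
From a finite set $\mathcal F$ of acyclic $\mathcal P_3'$ formulas one can compute $R$ such that $B$ follows from $\Gamma$ in $\FLe+\mathcal F$ iff $\Gamma\vdash_R{\Ra B}$. If $\lo{A_1}\lor\dots\lor\lo{A_k}$ is one of the axioms (a)--(d) and belongs to $\mathcal F$, then $\vdash_R{\Ra A_1\mid\dots\mid{}\Ra A_k}$. Cut is admissible in every analytic structural rule extension of $\HFLe$.
\end{theorem}

By the last statement, provability is the decision problem studied in~\cite{BLR21}.

\subsection{Algebras and narrow sets of rules}

An \emph{$\FLe$-algebra} is a bounded lattice with a commutative monoid operation $\cdot$ with unit $1$, an element $0$, and an operation $\imp$ such that $xy\le z$ iff $y\le x\imp z$. A sequent is \emph{true} under a valuation if the product of its antecedent is below its succedent. An empty succedent is read as $0$. A formula $G$ is true if $\Ra G$ is.

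An \emph{$R$-algebra} is an $\FLe$-algebra with the following property. Delete $H$ from any rule of $R$ and assign elements of the algebra to the remaining variables. If all premises become true, then some component of the conclusion becomes true. The next lemma is standard (compare~\cite{CGT17}).

\begin{lemma}\label{lem-complete}
Let $\Gamma$ be a set of formulas and $\mathcal S$ a set of sequents. Some valuation in some $R$-algebra makes all of $\Gamma$ true and all of $\mathcal S$ false iff $\Gamma\nvdash_R h$ for every hypersequent $h$ with components in $\mathcal S$.
\end{lemma}
\begin{proof}
For the left-to-right direction, induction on derivations shows that every hypersequent derivable from $\Gamma$ has a true component.

Conversely, enlarge $\mathcal S$ to a maximal set with the stated property, and call a sequent \emph{accepted} if it is outside $\mathcal S$. If $s$ is accepted, then $\Gamma\vdash_R h\mid s$ for some $h$ with components in $\mathcal S$. Suppose that the active components of the premises of a rule instance are all accepted. Then so is an active component of the conclusion, since otherwise (EW) and the rule would derive a hypersequent with components in $\mathcal S$. In particular, the accepted sequents include each $\Ra G$ and are closed under the sequent rules of $\FLe$ and cut. In their Lindenbaum algebra, the sequents true under the canonical valuation are exactly the accepted ones. The closure property just proved makes it an $R$-algebra.
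\end{proof}

\begin{definition}
The set $R$ is \emph{narrow} if no finitely generated submonoid of an $R$-algebra contains an infinite set of pairwise incomparable elements.
\end{definition}

Lemma~\ref{lem-complete} gives an equivalent syntactic condition. For every infinite sequence $A_0,A_1,\dots$ of products of finitely many variables, there is a $k$ such that the hypersequent with components $A_i\Ra A_j$ ($0\le i\ne j\le k$) is provable.

\begin{lemma}\label{lem-narrow}
The set $R$ is narrow if it proves one of the following.
\begin{enumerate}[(i)]
\item A sequent $p^a\Ra p^b$ with $a\ne b$.
\item For some $k,m\ge1$, the hypersequent with components $A_i\Ra A_j$ for $0\le i\ne j\le k$, where $A_j=(p_1\cdots p_j)^m$ and $A_0=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g_1,\dots,g_n$ be elements of an $R$-algebra, and for $x\in\nn^n$ write $g^x$ for the corresponding product. Let $x_0,x_1,\dots$ be an infinite sequence in $\nn^n$. In case (i) put $m=|a-b|$. Pass to a subsequence on which each coordinate is constant modulo $m$, and is either constant or strictly increasing.

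In case (i), we may assume that the increasing coordinates are at least $a+b$. Applying the inequality to each generator separately gives $g^{x_0}\le g^{x_1}$ if $a<b$, and $g^{x_1}\le g^{x_0}$ if $a>b$.

In case (ii), write $x_j=x_0+m(r_1+\dots+r_j)$ with $r_j\in\nn^n$, and evaluate $p_j$ as $g^{r_j}$. Some component $A_i\Ra A_j$ is true. Multiplying by $g^{x_0}$ gives $g^{x_i}\le g^{x_j}$.
\end{proof}

\section{Preorders without infinite antichains: structure}\label{sec-structure}

A preorder $\qo$ on $\nn^n$ is \emph{compatible} if $x\qo y$ implies $x+u\qo y+u$ for all $u\in\nn^n$. A \emph{downset} is a set $D$ such that $x\qo y\in D$ implies $x\in D$.

\begin{definition}
A set $D\subseteq\nn^n$ is \emph{polyhedral} if there are an integer $M\ge1$ and real affine functions $f_1,\dots,f_s$ such that membership of $x$ in $D$ depends only on $x$ modulo $M$ and on the signs, in $\{-,0,+\}$, of $f_1(x),\dots,f_s(x)$.
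\end{definition}

Polyhedral sets are closed under Boolean operations. A \emph{cell} is a nonempty set $(z+\Lambda)\cap\nn^n$, where $\Lambda$ is a subgroup of $\zz^n$. Its \emph{rank} is the rank of $\Lambda$. Cells are polyhedral, because $\Lambda$ is the intersection of a rational subspace with a subgroup of finite index.

Until Theorem~\ref{thm-structure}, fix a compatible preorder without infinite antichains, a downset $D$, and a cell $C=(z+\Lambda)\cap\nn^n$ of positive rank with $z\in C$. Call a set \emph{thin} if it is contained in a finite union of cells of smaller rank. Our aim is to describe $D\cap C$ outside a thin set.

\subsection{Deep points}

Let $F$ be the set of coordinates that do not vanish identically on $\Lambda$, and put
\[
C[t]=\{x\in C: x_p\ge t\text{ for all }p\in F\},\qquad K=\Lambda\cap\nn^n .
\]
Each set $C\setminus C[t]$ is thin. We say that a statement holds for \emph{deep} $x$ if, for some $t$, it holds throughout $C[t]$.

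If some $C[t]$ is empty, then $C$ itself is thin. So assume until Lemma~\ref{lem-cell} that every $C[t]$ is nonempty. For each $a\in C$, deep points $x$ satisfy $x-a\in K$. In particular some $h\in K$ is positive on all of $F$. Adding multiples of $h$ shows that $\Lambda=K-K$, and that $K$ meets every coset in $\Lambda$ of every subgroup $\Lambda'\le\Lambda$ of finite index. Such a subgroup splits $C$ into finitely many cells, which we call the \emph{$\Lambda'$-parts}. Each of them meets every $C[t]$.

Define
\[
P=\{y-x : x,y\in C,\ x\qo y\},\qquad \Lambda_1=P-P .
\]

\begin{lemma}\label{lem-P}
\begin{enumerate}[(i)]
\item If $d\in P$, then $x-d\qo x\qo x+d$ for deep $x$. The set $P$ is a submonoid of $\Lambda$.
\item The subgroup $\Lambda_1$ has finite index in $\Lambda$.
\item If $P$ is a group, then in each $\Lambda_1$-part the deep points are all in $D$ or all outside $D$.
\item If $P$ is not a group, then some linear form $\varphi:\rr^n\to\rr$ is nonnegative on $P$ and does not vanish on $\Lambda$.
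\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $a\qo a+d$ with $a,a+d\in C$. For deep $x$, both $x-a$ and $x-d-a$ are in $K$. Add them to this inequality. Closure of $P$ under sums follows by transitivity at a deep point.

(ii) For $r\in K$, two of the points $z+ir$ ($i\in\nn$) are comparable. So a positive multiple of $r$ lies in $P\cup-P$. As $K$ generates $\Lambda$, the claim follows.

(iii) The monoid $K_1=\Lambda_1\cap\nn^n$ is finitely generated, by Gordan's lemma, and it generates $\Lambda_1=P$. By (i) there is a $t$ such that $x\qo x+g\qo x$ for all $x\in C[t]$ and all generators $g$, and hence for all $g\in K_1$. Two points $x,y$ of one part satisfy $x+r=y+r'$ for some $r,r'\in K_1$. If both lie in $C[t]$, they are therefore equivalent.

(iv) Otherwise the convex cone spanned by $P$ is the whole real span of $\Lambda$. For $d\in P$, the vector $-d$ is then a nonnegative rational combination of elements of $P$. So $-md\in P$ for some $m\ge1$, and $-d=(m-1)d-md\in P$.
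\end{proof}

\subsection{Thresholds}

Assume now that $P$ is not a group, and fix $\varphi$ as in Lemma~\ref{lem-P}(iv). Then
\begin{equation}\label{eq-mono}
a,b\in C\text{ and }\varphi(a)<\varphi(b)\quad\text{imply}\quad b\not\qo a .
\end{equation}
For a part $C'$, define the following elements of $[-\infty,\infty]$:
\[
\theta^+(C')=\lim_{t\to\infty}\sup\varphi(C'\cap C[t]\cap D),\qquad
\theta^-(C')=\lim_{t\to\infty}\inf\varphi(C'\cap C[t]\setminus D).
\]
The next lemma shows that $D$ has no deep holes below $\theta^+$.

\begin{lemma}\label{lem-holes}
Let $C'$ be a $\Lambda'$-part and $\theta=\theta^+(C')$. Suppose that either
\begin{enumerate}[(i)]
\item $\theta=\infty$ and $\Lambda'=\Lambda_1$, or
\item $\theta$ is finite, $\varphi(\Lambda')$ is dense in $\rr$, and $P$ contains every $d\in\Lambda'$ with $\varphi(d)>0$.
\end{enumerate}
Then every deep $x\in C'$ with $\varphi(x)<\theta$ belongs to $D$.
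\end{lemma}
\begin{proof}
Suppose not. We construct $a_1,a_2,\ldots\in C'$ and $u_1,u_2,\ldots\in K\cap\Lambda'$ such that $\varphi(a_1)<\varphi(a_2)<\cdots$ and
\begin{equation}\label{eq-holes}
a_i+u_i\notin D,\qquad a_j+u_i\in D\ \ (i<j),\qquad \varphi(a_j+u_i)<\theta\ \ (i\le j).
\end{equation}
For $i<j$, the first two conditions give $a_i\not\qo a_j$, and \eqref{eq-mono} gives $a_j\not\qo a_i$. So the $a_j$ form an infinite antichain, a contradiction.

Start with any $a_1\in C'$. Once $a_j$ is chosen, our assumption provides $y\in C'\setminus D$ with $\varphi(y)<\theta$ and $y-a_j\in K$. Put $u_j=y-a_j$.

To define $a_{j+1}$, we first choose $e\in\Lambda'$ with $e+u_i\in-P$ for all $i\le j$. In case (i), write $u_i=p_i-p_i'$ with $p_i,p_i'\in P$, and take $e=-(p_1+\dots+p_j)$. In case (ii), choose $e$ with
\[
\varphi(a_j)-\theta<\varphi(e)<-\max_{i\le j}\varphi(u_i).
\]
This interval is nonempty by the last condition in~\eqref{eq-holes}.

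Next take $x_t\in C'\cap C[t]\cap D$ with $\varphi(x_t)\to\theta$, and put $a_{j+1}=x_t+e$ for a large $t$. Then $a_{j+1}\in C'$. By Lemma~\ref{lem-P}(i), $a_{j+1}+u_i\qo x_t$ for all $i\le j$, so these points are in $D$. The inequalities $\varphi(a_{j+1})>\varphi(a_j)$ and $\varphi(a_{j+1}+u_i)<\theta$ hold for large $t$, in both cases, by the choice of $e$.
\end{proof}

Reversing $\qo$, complementing $D$ and negating $\varphi$ gives the \emph{dual} of Lemma~\ref{lem-holes}. It applies when $\theta^-(C')=-\infty$ in case (i), or when $\theta^-(C')$ is finite in case (ii). It says that deep points of $C'$ with $\varphi(x)>\theta^-(C')$ are outside $D$.

We say that we are in the \emph{dense case} if $\varphi$ takes both signs on $K$ and $\varphi(\Lambda)$ is not cyclic. Then some $r,r'\in K$ satisfy $\varphi(r)>0>\varphi(r')$ and have an irrational ratio of values. Hence $\varphi(mK)$ is dense for every $m\ge1$, and we obtain the following.
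\begin{itemize}
\item[($*$)] If $\Lambda'\le\Lambda$ has finite index, then $\varphi$ maps the intersection of $K$ with any coset of $\Lambda'$ in $\Lambda$ onto a dense subset of $\rr$. The same holds for the intersection of $C[t]$ with any $\Lambda'$-part.
\end{itemize}

\begin{lemma}\label{lem-dense}
In the dense case there is a subgroup $\Lambda_2\le\Lambda_1$ of finite index such that $P$ contains every $d\in\Lambda_2$ with $\varphi(d)>0$.
\end{lemma}
\begin{proof}
For $\varepsilon>0$ let $P_\varepsilon=\{q\in P\cap K:\varphi(q)<\varepsilon\}$, and let $G_\varepsilon$ be the group it generates.

\smallskip\noindent\textbf{Claim 1.} \emph{Each $P_\varepsilon$ has an element with positive $\varphi$-value, and each $G_\varepsilon$ has finite index in $\Lambda$.}

Consider a sequence $a_j=z+r_1+\dots+r_j$ with $r_j\in K$ and $0<\varphi(r_j)<2^{-j}\varepsilon$. Such sequences exist by ($*$). Some $a_i,a_j$ with $i<j$ are comparable, and then $a_i\qo a_j$ by~\eqref{eq-mono}. So $a_j-a_i$ is an element of $P_\varepsilon$ with positive value.

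If $G_\varepsilon$ had infinite index, it would lie in subgroups of $\Lambda$ of arbitrarily large finite index. By ($*$) we could then choose each $r_j$ so that $a_j-a_i\notin G_\varepsilon$ for all $i<j$. This contradicts the previous paragraph.

\smallskip\noindent\textbf{Claim 2.} \emph{There is an $\varepsilon>0$ such that $q'-q\in P$ whenever $q,q'\in P_\varepsilon$ and $\varphi(q)<\varphi(q')$.}

Otherwise we can choose $q_j,q_j'\in P\cap K$ such that
\[
q_j'-q_j\notin P,\qquad \delta_j:=\varphi(q_j'-q_j)>0,\qquad \varphi(q'_{j+1})<\delta_j/2 .
\]
As $\delta_j\le\varphi(q_j')$, we have $\sum_{l>i}\varphi(q_l')<\delta_i$. Put $a_j=z+q_1+\dots+q_{j-1}+q_j'\in C$. For $i<j$,
\[
a_i-a_j=(q_i'-q_i)-s,\qquad\text{where } s=q_{i+1}+\dots+q_{j-1}+q_j'\in P .
\]
Since $\varphi(s)<\delta_i$, we get $\varphi(a_j)<\varphi(a_i)$, so $a_i\not\qo a_j$. If $a_j\qo a_i$, then $q_i'-q_i=(a_i-a_j)+s\in P$, which is false. Thus the $a_j$ form an infinite antichain, a contradiction.

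\smallskip
Take $\varepsilon$ from Claim 2 and put $\Lambda_2=G_\varepsilon$. Let $d=\sum_{i=1}^N\sigma_iq_i$ with $q_i\in P_\varepsilon$ and $\sigma_i=\pm1$, and suppose $\varphi(d)>0$. By Claim 1 there is $q\in P\cap K$ whose value $\eta=\varphi(q)$ is positive and so small that $N\eta<\varphi(d)$ and $\varphi(q_i)+\eta<\varepsilon$ for all $i$. We find integers $k_i$ with
\[
\sigma_iq_i-k_iq\in P,\qquad k_i\eta\ge\sigma_i\varphi(q_i)-\eta .
\]
If $\sigma_i=1$, let $k_i$ be the largest $k\geq0$ with $k\eta<\varphi(q_i)$, or $0$ if $\varphi(q_i)=0$. If $\sigma_i=-1$, let $-k_i$ be the least $k$ with $k\eta>\varphi(q_i)$. In both cases $|k_i|q\in P_\varepsilon$, and the membership follows from Claim 2 or is trivial.

Put $k=\sum k_i$. Then $d-kq\in P$ and $k\eta\ge\varphi(d)-N\eta>0$. Hence $d\in P$.
\end{proof}

\begin{lemma}\label{lem-cell}
Some polyhedral set agrees with $D$ on $C$ outside a thin set.
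\end{lemma}
\begin{proof}
If some $C[t]$ is empty, there is nothing to prove. If $P$ is a group, use Lemma~\ref{lem-P}(iii). Otherwise fix $\varphi$ as above. Each set $\{x\in C:\varphi(x)=c\}$ is thin. It suffices to treat one $\Lambda_1$-part $C'$.

If $\theta^+(C')=\infty$, all deep points of $C'$ are in $D$ by Lemma~\ref{lem-holes}(i). If $\theta^-(C')=-\infty$, they are all outside $D$ by the dual. In the remaining case there is a $c>0$ such that, for deep $x\in C'$,
\begin{equation}\label{eq-slab}
\varphi(x)<-c\ \text{ implies }\ x\in D,\qquad \varphi(x)>c\ \text{ implies }\ x\notin D .
\end{equation}
So only the slab $\{x\in C':|\varphi(x)|\le c\}$ remains.

If $\varphi(\Lambda)$ is cyclic, the slab is thin. Suppose that $\varphi$ does not take both signs on $K$. Some $r\in K$ has $\varphi(r)\neq0$. For each $t$, deep points satisfy $x-z-tr\in K$, so $|\varphi(x-z)|\ge t|\varphi(r)|$. The slab is therefore disjoint from some $C[t']$, and is again thin.

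This leaves the dense case. Take $\Lambda_2$ from Lemma~\ref{lem-dense}, and let $C''\subseteq C'$ be a $\Lambda_2$-part. The numbers $\theta^\pm=\theta^\pm(C'')$ are finite by \eqref{eq-slab} and~($*$). Moreover $\theta^-\le\theta^+$. Indeed, otherwise ($*$) gives arbitrarily deep points of $C''$ with values in a fixed compact subinterval of $(\theta^+,\theta^-)$, and these can be neither in $D$ nor outside it. By Lemma~\ref{lem-holes}(ii) and its dual, a deep point of $C''$ is in $D$ if $\varphi(x)<\theta^+$ and outside $D$ if $\varphi(x)>\theta^+$. The points with $\varphi(x)=\theta^+$ form a thin set.
\end{proof}

\begin{theorem}\label{thm-structure}
A compatible preorder on $\nn^n$ has no infinite antichain if and only if all its downsets are polyhedral.
\end{theorem}
\begin{proof}
Suppose there is no infinite antichain, and let $D$ be a downset. We show by induction on the rank that $D\cap C$ is polyhedral for every cell $C$. A cell of rank $0$ is a single point. For positive rank, Lemma~\ref{lem-cell} gives a polyhedral set $E$ and a finite union $T$ of cells of smaller rank such that
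\[
D\cap C=(E\cap C\setminus T)\cup(D\cap T\cap C).
\]
The set $D\cap T$ is polyhedral by the induction hypothesis. Finally take $C=\nn^n$.

Conversely, let $\{a_1,a_2,\dots\}$ be an infinite antichain. Each of its subsets is its intersection with a downset. On $a_1,\dots,a_N$, real affine functions realise only $O(N^{n+1})$ sign vectors. So for fixed $M$ and $s$, polyhedral sets cut out only polynomially many of the $2^N$ subsets of these points. There are countably many pairs $(M,s)$. Hence a uniformly random subset of the antichain is, with probability one, not cut out by any polyhedral set.
\end{proof}

\section{Polyhedral families: effective search}\label{sec-search}

We consider finite families $D=(D_b)_{b\in\Sigma}$ of subsets of $\nn^n$. A \emph{term} is an expression $c+\sum_i\lambda_ix_i$, where $c\in\nn^n$, $\lambda_i\in\nn$, and the variables $x_i$ range over $\nn^n$. A \emph{pattern} is a finite conjunction of conditions $t\in D_b$ and $t\notin D_b$, where the $t$ are terms. A family \emph{avoids} a pattern if no values of the variables satisfy it. A family is polyhedral if all its members are.

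We use standard facts about real closed fields~\cite{BPR06}. Their first-order theory is decidable and has quantifier elimination, and the real algebraic numbers form an elementary subfield of $\rr$. We also use Khinchin's flatness theorem~\cite[Ch.~VII]{Bar02}: for each $N\geq1$ there is a number $w_N$ such that every convex body in $\rr^N$ without integer points has width at most $w_N$ with respect to $y\mapsto c\cdot y$ for some nonzero $c\in\zz^N$.

An \emph{open system} $Q$ in $N$ variables is a finite list of inequalities $g(\alpha,y)>0$. Here $g$ is a rational polynomial that is affine in $y\in\rr^N$, and $\alpha\in\rr^m$ is a vector of parameters. Write $Q(\alpha)\subseteq\rr^N$ for the solution set.

A \emph{slicing} of $Q$ is a first-order formula $\sigma(\alpha)$ of ordered fields, of one of the following two forms.
\begin{itemize}
\item The formula ``$Q(\alpha)$ is empty''.
\item For a primitive vector $c\in\zz^N$ and $T\in\nn$, the conjunction of ``$|c\cdot y|\le T$ for all $y\in Q(\alpha)$'' with slicings of $Q_{-T},\dots,Q_T$. Here $Q_t$ is the open system in $N-1$ variables obtained by substituting an affine parametrisation of the integer points of the hyperplane $c\cdot y=t$.
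\end{itemize}
The slicings of $Q$ can be effectively enumerated.

\begin{lemma}\label{lem-slicing}
For every $\alpha\in\rr^m$, the set $Q(\alpha)$ has no integer point iff $\sigma(\alpha)$ holds for some slicing $\sigma$ of $Q$.
\end{lemma}
\begin{proof}
Both directions are by induction on $N$, and the right-to-left direction is immediate. Suppose $Q(\alpha)$ has no integer point. If it is empty, as it must be when $N=0$, use the first form.

Otherwise it is open and convex, so it is an increasing union of convex bodies that contain a fixed ball. Each of these has width at most $w_N$ in some nonzero integer direction. Only finitely many integer directions give the ball width at most $w_N$. So a single direction $c$ works for all the bodies, and we may take it primitive. Thus $c\cdot y$ is bounded on $Q(\alpha)$. Apply the induction hypothesis to the systems $Q_t$.
\end{proof}

\begin{lemma}\label{lem-algebraic}
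Let $\sigma$ be a first-order formula of ordered fields that holds at $\alpha\in\rr^m$. Then $\sigma$ holds at a vector $\alpha'$ of real algebraic numbers such that, for all $c\in\qq^m$, $c\cdot\alpha'=0$ iff $c\cdot\alpha=0$.
\end{lemma}
\begin{proof}
Choose a transcendence basis $t=(t_1,\dots,t_d)$ of $\qq(\alpha)$ among the coordinates of $\alpha$. We first find a number $\Delta$ such that every nonzero $c\cdot\alpha$ with $c\in\qq^m$ divides, in $\qq[\alpha]$, a nonzero polynomial in $\qq[t]$ of degree at most $\Delta$.

Take a nonzero $q\in\qq[t]$ such that all $q\alpha_i$ are integral over $\qq[t]$. The characteristic polynomial of $q\,(c\cdot\alpha)$ for the extension $\qq(\alpha)/\qq(t)$ has coefficients in $\qq[t]$. Its constant term is nonzero, and is a multiple of $c\cdot\alpha$ in $\qq[\alpha]$ by the Cayley--Hamilton theorem. As a function of $c$, this constant term is a polynomial with coefficients in $\qq(t)$. Its values therefore lie in a finite-dimensional $\qq$-space, and so have bounded degree.

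Let $S$ be the set of real points that satisfy $\sigma$ and all rational polynomial equations satisfied by $\alpha$. The projection of $S$ to the chosen $d$ coordinates is defined by sign conditions on finitely many rational polynomials, and it contains $t$. No nonzero rational polynomial vanishes at $t$, so the projection contains a neighbourhood of $t$.

In this neighbourhood choose $t'$ with $t_i'=a_i+b_i2^{1/p_i}$, where $a_i,b_i\in\qq$, $b_i\ne0$, and the $p_i$ are distinct primes larger than $\Delta$. The field $\qq(t')$ has degree $p_1\cdots p_d$. Hence no nonzero rational polynomial of degree at most $\Delta$ vanishes at $t'$. The fibre of $S$ over $t'$ is nonempty and definable with algebraic parameters, so it contains an algebraic point $\alpha'$.

The assignment $\alpha\mapsto\alpha'$ extends to a ring homomorphism on $\qq[\alpha]$. Thus $c\cdot\alpha=0$ implies $c\cdot\alpha'=0$. If $c\cdot\alpha\ne0$, then $c\cdot\alpha$ divides an element with nonzero image, so $c\cdot\alpha'\neq0$.
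\end{proof}

\begin{theorem}\label{thm-search}
There is an algorithm that, given $n$, $\Sigma$ and a finite set $\Phi$ of patterns, halts if and only if some polyhedral family avoids all of $\Phi$.
\end{theorem}
\begin{proof}
A polyhedral family is described by a modulus $M$, a finite table, and the vector $\alpha$ of coefficients of its affine functions. The table lists, for each $b$, the residues and sign vectors that belong to $D_b$. Fix the modulus and the table, and write $D(\alpha)$ for the family.

To solve a pattern in $D(\alpha)$, choose a residue for each variable and a sign vector for each term, in accordance with the table. Substitute $x_i=My_i+\rho_i$, where $\rho_i\in\{0,\dots,M-1\}^n$ is the chosen residue. Express that an integer coordinate $y$ is nonnegative by $y+1>0$. This gives a finite list of systems, independent of $\alpha$, such that $D(\alpha)$ avoids $\Phi$ iff none of them has an integer solution. Each system consists of an open system and some equations $g(\alpha,y)=0$, where $g$ has rational coefficients and is linear in $\alpha$ and affine in $y$.

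Suppose that $D(\alpha)$ avoids $\Phi$. The integer solutions of the equations of a system form the empty set or a coset of a subgroup. This set is the same for every $\alpha'$ that has the same rational linear relations as $\alpha$. If it is nonempty, substitute an integer parametrisation of it into the inequalities. We obtain an open system with no integer point at $\alpha$, so by Lemma~\ref{lem-slicing} some slicing of it holds at $\alpha$. Apply Lemma~\ref{lem-algebraic} to the conjunction of these finitely many slicings. For the resulting algebraic vector $\alpha'$, the family $D(\alpha')$ still avoids $\Phi$.

The algorithm therefore dovetails over all descriptions with real algebraic coefficients. For each description it turns the equations into rational ones, by expanding in a basis of the number field, and solves them in integers. It then searches for true slicings of the remaining open systems, and halts if it finds one for each. By Lemma~\ref{lem-slicing}, this happens exactly when the described family avoids $\Phi$.
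\end{proof}

\section{Narrow hypersequent logics: decidability}

Fix $R$, a finite set $\Gamma$ of formulas and a hypersequent $h$. Let $\Omega$ consist of $0$ and all subformulas of $\Gamma$ and $h$. Identify multisets over $\Omega$ with vectors in $\nn^\Omega$. Write $[A]$ for a singleton multiset and $\emptyset$ for the empty one. The set $D_C$ below is meant to contain the multisets that entail $C$.

\begin{definition}\label{def-refutation}
A \emph{refutation} of $(\Gamma,h)$ is a family $(D_C)_{C\in\Omega}$ of subsets of $\nn^\Omega$ with the following properties.
\begin{enumerate}[(i)]
\item For all $X,Y\in\nn^\Omega$, whenever the formulas displayed belong to $\Omega$:
\begin{align*}
&[A]\in D_A,\qquad X+[\bot]\in D_C,\qquad X\in D_\top,\qquad D_{A\land B}=D_A\cap D_B,\\
&X\in D_A\text{ and }Y+[A]\in D_C\ \text{ imply }\ X+Y\in D_C,\\
&X+[1]\in D_C\iff X\in D_C,\\
&X+[A\cdot B]\in D_C\iff X+[A]+[B]\in D_C,\\
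&X+[A\lor B]\in D_C\iff X+[A]\in D_C\text{ and }X+[B]\in D_C,\\
&X\in D_{A\imp B}\iff X+[A]\in D_B .
\end{align*}
\item Take a rule of $R$. Assign a vector to each multiset-variable, and a pair $(Y_\Pi,C_\Pi)\in\nn^\Omega\times\Omega$ to each succedent-variable $\Pi$. Use the pair $(\emptyset,0)$ for the empty succedent. Say that a component $L\Ra\Pi$ \emph{holds} if $L+Y_\Pi\in D_{C_\Pi}$, where $L$ stands for the sum of its vectors. If all premises hold, then some component of the conclusion holds.
\item $\emptyset\in D_G$ for all $G\in\Gamma$, and $X\notin D_C$ for each component $X\Ra C$ of $h$. An empty succedent is read as $0$.
\end{enumerate}
\end{definition}

These conditions say that the family avoids a finite set of patterns, which can be computed from $R$, $\Gamma$ and $h$.

\begin{lemma}\label{lem-sound}
If $(\Gamma,h)$ has a refutation, then $\Gamma\nvdash_R h$.
\end{lemma}
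\begin{proof}
We use the usual phase space construction~\cite{OT99,CGT17}. Call the sets $\{X: X+Y\in D_C\}$ \emph{basic}, and call their intersections \emph{closed}. Let $\cl$ be the corresponding closure operator. For every $Y$, the set $\{X:X+Y\in V\}$ is closed whenever $V$ is. Hence the closed sets form an $\FLe$-algebra under inclusion, with
\[
U\cdot V=\cl(U+V),\quad U\imp V=\{X:X+U\subseteq V\},\quad 1=\cl\{\emptyset\},\quad 0=D_0 .
\]
Meets are intersections and joins are closures of unions.

The condition $[A]\in D_A$ and the second line of (i) give $D_A=\cl\{[A]\}$. By the other conditions in (i) and induction on formulas, the valuation $p\mapsto D_p$ sends each $A\in\Omega$ to $D_A$. A sequent $X\Ra C$ over $\Omega$ is then true iff $X\in D_C$. By (iii), all of $\Gamma$ is true and all components of $h$ are false.

It remains to see that this is an $R$-algebra. Suppose that an assignment of closed sets to the variables of a rule makes all premises true and all components of the conclusion false. For a component $L\Ra\Pi$ of the conclusion, choose one vector from the set assigned to each variable of $L$, so that their sum is outside the closed set assigned to $\Pi$. If $\Pi$ is a variable, choose also a basic set, given by a pair $(Y_\Pi,C_\Pi)$, that contains that closed set and omits the sum. Every variable of the rule occurs exactly once in the conclusion, so these choices define a single assignment as in (ii). Under it all premises hold and no component of the conclusion holds, a contradiction. Now apply Lemma~\ref{lem-complete}.
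\end{proof}

\begin{lemma}\label{lem-polyhedral}
If $R$ is narrow and $\Gamma\nvdash_R h$, then $(\Gamma,h)$ has a polyhedral refutation.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-complete}, some valuation $v$ in an $R$-algebra makes $\Gamma$ true and every component of $h$ false. (A hypersequent built from components of $h$ yields $h$ by (EC) and (EW), so it is not derivable either.) Extend $v$ to multisets by taking products, and put
\[
D_C=\{X\in\nn^\Omega : v(X)\le v(C)\}.
\]
Conditions (i) and (iii) are immediate. For (ii), apply the rule in the algebra, assigning $v(X)$ in place of each vector $X$ and $v(Y_\Pi)\imp v(C_\Pi)$ to each succedent-variable $\Pi$.

Define $X\qo Y$ iff $v(X)\le v(Y)$. This is a compatible preorder on $\nn^\Omega$, and it has no infinite antichain because $R$ is narrow. Each $D_C$ is a downset, so it is polyhedral by Theorem~\ref{thm-structure}.
\end{proof}

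We can now prove the main result.

\begin{theorem}\label{thm-main}
Provability and deducibility are decidable for every narrow set $R$ of analytic structural rules. They remain decidable when all instances of $\lnot\lnot A\imp A$ are added as axioms. One algorithm works for all narrow $R$.
\end{theorem}
\begin{proof}
Enumerate derivations of $h$ from $\Gamma$. In parallel, run the algorithm of Theorem~\ref{thm-search} on the patterns of Definition~\ref{def-refutation}. If $\Gamma\vdash_R h$, then the first search succeeds, and by Lemma~\ref{lem-sound} the second does not. If $\Gamma\nvdash_R h$, then the second search succeeds by Lemma~\ref{lem-polyhedral}.

For the second statement, we show that the finitely many instances with $A\in\Omega$ suffice, so that they can be added to $\Gamma$. Suppose that $h$ is not derivable from $\Gamma$ and these instances. Take a countermodel $v$ in an $R$-algebra. The map $\gamma(x)=\lnot\lnot x$ is a nucleus~\cite{GJKO07}. Its fixed points form an $\FLe$-algebra that satisfies $\lnot\lnot x=x$. Meets, implication, $0$ and $\top$ are inherited, and products, joins, $1$ and $\bot$ are obtained by applying $\gamma$.

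For a fixed point $y$ we have $\gamma(x)\le y$ iff $x\le y$. So a sequent between fixed points is true in the new algebra iff it is true in the old one, and the new algebra is again an $R$-algebra. All $v(A)$ with $A\in\Omega$ are fixed points. By induction, the valuation $p\mapsto\gamma(v(p))$ gives these formulas their old values. It is therefore a countermodel in which every instance of $\lnot\lnot A\imp A$ is true.
\end{proof}

\begin{corollary}\label{cor-axioms}
Let $L$ be an extension of $\FLe$ by finitely many acyclic $\mathcal P_3'$ axioms. If $L$ proves one of the axioms (a)--(d) of the introduction, then theoremhood and finite consequence are decidable in $L$ and in $L+(\lnot\lnot p\imp p)$. In particular, this holds for every analytic extension of uninorm logic and of semiconic $\FLe$.
\end{corollary}
\begin{proof}
Add the axiom in question to the axiomatisation, and compute $R$ by Theorem~\ref{thm-CGT}. In case (a), Lemma~\ref{lem-narrow}(i) applies. In case (c), $R$ proves the hypersequent of Lemma~\ref{lem-narrow}(ii) with $k=1$. In cases (b) and (d), that hypersequent, with $m=1$, is obtained by substitution. So $R$ is narrow and Theorem~\ref{thm-main} applies.
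\end{proof}

The same method applies to ordered monoids without implication.

\begin{corollary}\label{cor-monoids}
Let $\mathcal K$ be a class of partially ordered commutative monoids defined by finitely many positive universal sentences. If no finitely generated member of $\mathcal K$ has an infinite antichain, then the universal theory of $\mathcal K$ is decidable. This applies to the class of all such monoids of width at most $k$.
\end{corollary}
\begin{proof}
The theory is recursively enumerable. So it suffices to semidecide whether a finite set of literals $s\le t$ and $s\not\le t$ is satisfiable in $\mathcal K$. View the monomials $s,t$ as vectors in $\nn^n$, and take one set $D_t$ for each right-hand side $t$. Impose the following conditions.
\begin{itemize}
\item $t\in D_t$, and $s\in D_t$ or $s\notin D_t$ according to the given literals.
\item If $x\in D_t$ and $u+t\in D_{t'}$, then $u+x\in D_{t'}$.
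\item For each defining clause $\bigvee_l s_l(\bar x)\le t_l(\bar x)$, there are no $\bar x$, vectors $u_l$ and indices $b_l$ with $u_l+t_l(\bar x)\in D_{b_l}$ and $u_l+s_l(\bar x)\notin D_{b_l}$ for all $l$.
\end{itemize}
A solution of the literals in $\mathcal K$ gives such a family, consisting of the vectors whose value is below that of $t$. It is polyhedral by Theorem~\ref{thm-structure}.

Conversely, given such a family, put $x\qo y$ iff $y+u\in D_t$ implies $x+u\in D_t$ for all $u$ and $t$. This is a compatible preorder with $D_t=\{x:x\qo t\}$. Its quotient belongs to $\mathcal K$ and satisfies the literals. Now apply Theorem~\ref{thm-search}.
\end{proof}

\section{Conclusion}

The decidability of all analytic extensions of $\FLe$ with weakening or contraction is a special case of a theorem that asks only for the absence of infinite antichains. By Theorem~\ref{thm-structure}, this is exactly the condition under which all downsets are polyhedral.

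Two questions remain open. The first is complexity. Our algorithm has no explicit bound, and no primitive recursive bound is possible, because the theorem covers $\FLe$ with contraction~\cite{Urq99}. We do not know whether the Ackermannian bound of~\cite{BGR26} holds for all narrow calculi.

The second is how far decidability extends beyond narrowness. We have not proved a converse to Theorem~\ref{thm-main}, and narrowness is not necessary for decidable provability, as $\FLe$ itself shows. A natural next case is the axiom $\lo{p\imp1}\lor\lo{p\imp p\cdot p}$, which allows each formula to choose between weakening and contraction. We do not know whether all of its analytic extensions are decidable.

\end{document}
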